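\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Extremal solutions, comparison, and nonuniqueness for doubly-nonlinear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that doubly-nonlinear problems with a submodular energy and a cooperative, possibly nonpotential, perturbation have a greatest and a least strong solution. These two solutions bound all sub- and supersolutions, increase with the data, and inherit all order-preserving symmetries. For unperturbed problems with regular data they coincide, so that comparison holds for all solutions.

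Regularity of the data cannot be dropped. Solutions of $|u_t|^{p-2}u_t-\Delta_mu=g$ are unique for all admissible data if and only if $p=2$ or $m=2$. Weak solutions of $|u_t|^{p-2}u_t=\Delta_pu$ are unique for continuous initial data, and for all initial data if $p$ is at least the dimension. In the plane they are not unique for $p<2$. In these cases this answers a question of Hynd and Lindgren.
\end{abstract}

\noindent\textbf{AMS (MOS) subject classification:} 35B51, 35A02, 35B06, 35K92.

\section{Introduction}

This paper concerns the order structure of the set of solutions to
\begin{equation}\label{P}
\alpha(u')+\partial\varphi(u)\ni F(u)+g\ \text{ a.e. in }(0,T),\qquad u(0)=u_0 .
\end{equation}
The unknown takes values in $L^p(\Omega)$, the monotone function $\alpha$ acts pointwise, $\varphi$ is a convex energy, and $F$ need not have a potential. The model case, with $\Delta_mu=\operatorname{div}(|\nabla u|^{m-2}\nabla u)$ and $\Omega\subset\R^d$, is
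\begin{equation}\label{M}
|u_t|^{p-2}u_t-\Delta_mu=g\ \text{ in }\Omega\times(0,T),\qquad u|_{\partial\Omega}=0,\qquad u(0)=u_0 .
\end{equation}

Existence of strong solutions is well understood \cite{CV,Co,Ak}. For $F=0$, uniqueness is classical when one of the two operators is linear, and it fails in abstract examples \cite{CV,Co}; see also \cite{St}. Using the Weighted-Energy-Dissipation principle, Melchionna obtained two substitutes for uniqueness. For suitable maps $R$, \emph{some} solution is $R$-invariant \cite[Thm.~2]{Me}. If $F$ has a potential and $u_0\le v_0$, then \emph{some} pair of solutions with these initial values is ordered \cite[Thm.~7]{Me}. The pair depends on both data, and nothing is said about a solution given in advance.

For \eqref{M} with $m=p\ge2$ and $g=0$, Hynd and Lindgren \cite{HL} proved uniqueness of viscosity solutions. They left open whether weak solutions, which are the strong solutions of this paper, are unique, and whether they are viscosity solutions. The viscosity theory of \cite{CD} and the $L^\infty$ semigroup theory of \cite{BH} likewise give uniqueness within their own classes of solutions. We know of no earlier answer to this question.

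Our first result, Theorem~\ref{ext}, states that \eqref{P} has a solution lying above \emph{every} subsolution and one lying below \emph{every} supersolution. The ordered pair of \cite{Me} is thus replaced by two canonical monotone solution maps, and $F$ may be nonpotential. As in \cite{Me}, the structural hypothesis is submodularity. We work in $L^p$ with continuous $F$. This covers both equations to which \cite[Thm.~7]{Me} is applied there, though not the nonsmooth concave energies which that abstract statement also allows. Elliptic prototypes of the result are in \cite{DH,DS}.

In the second part we deduce from Theorem~\ref{ext} that, for $F=0$ and regular data, there is only one solution (Theorem~\ref{uni}). Then comparison holds for all solutions, and so do the qualitative properties found in \cite{Me}. For \eqref{M} this applies, under a continuity assumption on $g$, whenever $u_0$ is continuous or $m\ge d$ (Theorem~\ref{mlap}).

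One would like to remove all restrictions on the data. We show that this is impossible. If $p\ne2\ne m$, uniqueness for \eqref{M} fails in every dimension, already for $u_0=0$ and a bounded $g$ (Theorem~\ref{force}). If $m=p<2=d$, it fails for $g=0$ and an explicit $u_0$ (Theorem~\ref{plane}). Consequently, \emph{in the plane, weak solutions of $|u_t|^{p-2}u_t=\Delta_pu$ are unique for all $u_0\in W^{1,p}_0(\Omega)$ if and only if $p\ge2$.} For this equation we leave open the case of discontinuous $u_0$ with $d\ge3$ and $2\ne p<d$.

The abstract results are stated and proved in Section~\ref{s2} and applied in Section~\ref{s3}. Section~\ref{s4} contains the counterexamples. Known facts on the $p$-Laplacian are listed in the Appendix.

\section{Notation, assumptions, and main results}\label{s2}

Let $\Omega$ be a finite measure space, $Q=\Omega\times(0,T)$, $1<p<\infty$, $V=L^p(\Omega)$, and $V^*=L^{p'}(\Omega)$, with pairing $\la\cdot,\cdot\ra$. Inequalities between functions hold almost everywhere, and $\vee,\wedge$ denote maximum and minimum. The positive constants $c,C$ may change from line to line. We assume the following.

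\begin{description}
\item[(A1)] $\alpha:\R\to\R$ is continuous and nondecreasing, $\alpha(0)=0$, $\alpha(s)s\ge c|s|^p-C$, and $|\alpha(s)|\le C(1+|s|^{p-1})$.
\item[(A2)] $\varphi:V\to[0,\infty]$ is proper, convex, and lower semicontinuous, the sublevels of $\varphi+|\cdot|_V$ are compact in $V$, and
\[
\varphi(u\wedge v)+\varphi(u\vee v)\le\varphi(u)+\varphi(v)\quad\text{for all }u,v\in V.
\]
Either $\alpha$ is strictly increasing or $\varphi$ is strictly convex.
\item[(A3)] $F:V\to V^*$ is continuous, $|F(u)|_{V^*}\le C(1+|u|_V^{p-1})$, and $F$ is \emph{cooperative}: if $u\le v$, then $F(u)\le F(v)$ on $\{u=v\}$.
\end{description}
Every Nemytskii operator is cooperative, whether monotone or not. Throughout, $u_0\in D(\varphi)$, $g\in L^{p'}(Q)$, and $\psi(v)=\int_\Omega\int_0^v\alpha$. We use the chain rule \cite[Lemma 4.1]{Co}: if $u\in W^{1,p}(0,T;V)$, $\xi\in L^{p'}(Q)$, and $\xi\in\partial\varphi(u)$ a.e. in $(0,T)$, then $\varphi(u(t))-\varphi(u(0))=\int_0^t\la\xi,u'\ra$ for all $t$.

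For $z\in V$ and $h\in V^*$ we write $\partial\varphi(z)\preceq h$ if
\begin{equation}\label{prec}
\varphi(v\vee z)\le\varphi(v)+\la h,(z-v)^+\ra\quad\text{for all }v\in D(\varphi).
\end{equation}
Similarly, $\partial\varphi(z)\succeq h$ means that $\varphi(v\wedge z)\le\varphi(v)-\la h,(v-z)^+\ra$ for all $v\in D(\varphi)$. By submodularity, $h\in\partial\varphi(z)$ implies both relations.

\begin{definition}[Strong solution]
A function $u\in W^{1,p}(0,T;V)$ is a \emph{strong solution} of \eqref{P} if $u(0)=u_0$ and $h:=F(u)+g-\alpha(u')\in\partial\varphi(u)$ a.e. in $(0,T)$. It is a \emph{subsolution} if $\partial\varphi(u)\preceq h$, and a \emph{supersolution} if $\partial\varphi(u)\succeq h$, a.e. in $(0,T)$.
\end{definition}

The substitution $u\mapsto-u$ preserves all our assumptions and exchanges sub- and supersolutions. We therefore prove only one half of each two-sided statement.

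\subsection{Main result 1: extremal solutions}

\begin{theorem}[Extremal solutions]\label{ext}
Assume \emph{(A1)--(A3)}. Then \eqref{P} has strong solutions $u_{\min}\le u_{\max}$ such that $z\le u_{\max}$ for every subsolution $z$ with $z(0)\le u_0$, and $u_{\min}\le y$ for every supersolution $y$ with $y(0)\ge u_0$.
\end{theorem}

\begin{corollary}[Comparison and symmetry]\label{cor}
Both $u_{\min}$ and $u_{\max}$ are nondecreasing functions of $(u_0,g)$. If $u_0\le v_0$, every solution starting from $u_0$ lies below a solution starting from $v_0$, and every solution starting from $v_0$ lies above one starting from $u_0$. Every order-preserving bijection of the set of solutions of \eqref{P} fixes $u_{\min}$ and $u_{\max}$, and every order-reversing one exchanges them.
\end{corollary}

The corollary is immediate, since a solution remains a subsolution when $g$ is increased.

\subsubsection{Preliminary results for the proof of Theorem \ref{ext}}

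\begin{lemma}[Kato inequality]\label{kato}
If $\partial\varphi(z_i)\preceq h_i$ for $i=1,2$ and $z=z_1\vee z_2\in D(\varphi)$, then $\partial\varphi(z)\preceq h:=h_11_{\{z_1\ge z_2\}}+h_21_{\{z_1<z_2\}}$.
\end{lemma}

\begin{proof}
Let $v\in D(\varphi)$, $\eta=(z-v)^+$, and $v_\e=z-\e\eta$ with $0<\e<1$. Note that $z-\eta=z\wedge v\in D(\varphi)$. Convexity and two applications of \eqref{prec} give
\[
\e\big(\varphi(z)-\varphi(z\wedge v)\big)\le\varphi(z)-\varphi(v_\e)\le\la h_1,(z_1-v_\e)^+\ra+\la h_2,(z_2-v_\e\vee z_1)^+\ra .
\]
The two positive parts add up to $\e\eta$, and $\e^{-1}(z_1-v_\e)^+\to\eta1_{\{z_1\ge z_2\}}$ as $\e\to0$. Hence $\varphi(z)-\varphi(z\wedge v)\le\la h,\eta\ra$, and submodularity yields \eqref{prec}.
\end{proof}

\begin{lemma}[Compactness]\label{comp}
Let $g_n\to g$ in $L^{p'}(Q)$ and $\tau_n\to0$. Let $u_n\in W^{1,p}(0,T;V)$ with $u_n(0)=u_0$, $\tilde u_n\in L^p(Q)$, and $\xi_n\in\partial\varphi(\tilde u_n)$ satisfy
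\begin{gather*}
\alpha(u_n')+\xi_n=F(\tilde u_n)+g_n,\qquad|\tilde u_n-u_n|_V\le\tau_n|u_n'|_V\quad\text{a.e. in }(0,T),\\
\varphi(u_n(t))\le\varphi(u_0)+\int_0^t\la\xi_n,u_n'\ra\quad\text{for all }t .
\end{gather*}
Then a subsequence of $u_n$ converges in $C([0,T];V)$ to a strong solution of \eqref{P}.
\end{lemma}

\begin{proof}
Testing with $u_n'$ gives $c\int_0^t|u_n'|_V^p+\varphi(u_n(t))\le C+C\int_0^t|\tilde u_n|_V^p$. By Gronwall's lemma the left-hand side is bounded for large $n$. By (A2) and the Ascoli theorem, a subsequence satisfies $u_n\to u$ in $C([0,T];V)$, $u_n'\rightharpoonup u'$ and $\tilde u_n\to u$ in $L^p(Q)$, and $\xi_n\rightharpoonup\xi$ in $L^{p'}(Q)$. Thus $\xi\in\partial\varphi(u)$ and $\alpha(u_n')\rightharpoonup a:=F(u)+g-\xi$. Lower semicontinuity and the chain rule give
\[
\limsup_n\int_Q\alpha(u_n')u_n'\le\int_Q(F(u)+g)u'-\varphi(u(T))+\varphi(u_0)=\int_Qau' .
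\]
Therefore $a=\alpha(u')$, by Minty's argument.
\end{proof}

\begin{proposition}[Solutions above a subsolution]\label{above}
Problem \eqref{P} has a strong solution. If $z$ is a subsolution with $z(0)\le u_0$, it has a strong solution $u\ge z$.
\end{proposition}

\begin{proof}
We use a time discretization whose forcing term is adjusted so that the samples of $z$ form an exact discrete subsolution.

Let $h=F(z)+g-\alpha(z')$, and extend $z$ and $h$ by even reflection about $T$. For $0<\sigma<\tau$ put $t_0=0$, $t_k=\sigma+(k-1)\tau$, and $\tau_k=t_k-t_{k-1}$. Write $\bar t=t_k$ for $t\in(t_{k-1},t_k]$. Then
\[
\frac1\tau\int_0^\tau\!\!\int_0^T|h(\bar t)-h(t)|_{V^*}^{p'}\,dt\,d\sigma=\frac1\tau\int_0^\tau\!\!\int_0^T|h(t+s)-h(t)|_{V^*}^{p'}\,dt\,ds\to0
\]
as $\tau\to0$. So we may choose $\sigma=\sigma(\tau)$ such that $h(\bar t)\to h$ in $L^{p'}(Q)$ and $z^k:=z(t_k)$ satisfies $\partial\varphi(z^k)\preceq h(t_k)$ for $k\ge1$. Define
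\[
g^k=h(t_k)+\alpha\Big(\frac{z^k-z^{k-1}}{\tau_k}\Big)-F(z^k).
\]
The corresponding step functions converge to $g$ in $L^{p'}(Q)$.

Put $u^0=u_0$, and suppose that $u^{k-1}\ge z^{k-1}$ has been found in $D(\varphi)$. For $w\in V$ let $J(w)$ be the unique minimizer of
\[
I_w(v)=\tau_k\psi\Big(\frac{v-u^{k-1}}{\tau_k}\Big)+\varphi(v)-\la g^k+F(w\vee z^k),v\ra .
\]
The inequality $I_w(J(w))\le I_w(u^{k-1})$ shows that $\varphi\circ J$ is bounded on bounded sets and that $|J(w)|_V\le C\tau|w|_V+C_k$, with $C$ independent of $k$ and $\tau$. Hence $J$ is compact, and it is continuous by uniqueness of the minimizer. For $C\tau<1$, Schauder's theorem gives a fixed point $u^k$.

Let $\eta=(z^k-u^k)^+$. On $\{\eta>0\}$ we have $F(u^k\vee z^k)\ge F(z^k)$ by (A3). Convexity of $\psi$, \eqref{prec}, and $u^{k-1}\ge z^{k-1}$ then give
\[
I_{u^k}(u^k\vee z^k)-I_{u^k}(u^k)\le\Big\la\alpha\Big(\frac{z^k-u^{k-1}}{\tau_k}\Big)+h(t_k)-g^k-F(z^k),\eta\Big\ra\le0 .
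\]
Thus $u^k\ge z^k$, and $\alpha((u^k-u^{k-1})/\tau_k)+\partial\varphi(u^k)\ni F(u^k)+g^k$.

By convexity of $\varphi$, the piecewise affine and piecewise constant interpolants satisfy the hypotheses of Lemma~\ref{comp}. Any limit is a solution above $z$. For mere existence, omit $z^k$ and let $g^k$ be the local averages of $g$.
\end{proof}

\subsubsection{Proof of Theorem \ref{ext}}

By Proposition~\ref{above} and Lemma~\ref{comp} with $\tau_n=0$, the set of solutions is nonempty and compact in $C([0,T];V)$. Let $u$ maximize $\int_Qu$ on this set, and let $z$ be a subsolution with $z(0)\le u_0$.

By \eqref{prec}, $z\vee u\in D(\varphi)$ for a.e. $t$. The time derivative of $z\vee u$ equals $z'$ on $\{z\ge u\}$ and $u'$ elsewhere. By (A3), $F(z\vee u)$ dominates $F(z)$ on the first set and $F(u)$ on the second. So Lemma~\ref{kato} shows that $z\vee u$ is a subsolution. Proposition~\ref{above} provides a solution above it, and by maximality this solution is $u$. Hence $z\le u=:u_{\max}$. \qed

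\subsection{Main result 2: comparison for all solutions}

In this subsection $F=0$ and $\alpha$ is strictly increasing. We add the usual Markov condition on nonlinear Dirichlet forms (cf.~\cite{CG}).
\begin{description}
\item[(A4)] $\varphi(u\wedge(v+\lambda))+\varphi((u-\lambda)\vee v)\le\varphi(u)+\varphi(v)$ for all $u,v\in V$ and all constants $\lambda\ge0$.
\end{description}
Let $\mathcal D=\{w\in V:\partial\varphi(w)\cap L^\infty(\Omega)\ne\emptyset\}$. We call $u_0\in D(\varphi)$ \emph{regular} if $\inf_{w\in\mathcal D}\|u_0-w\|_\infty=0$.

\begin{theorem}[Full comparison principle]\label{uni}
Assume \emph{(A1)}, \emph{(A2)}, and \emph{(A4)}. Let $u_0$ be regular and $g\in C([0,T];L^\infty(\Omega))$. Suppose that $\alpha^{-1}$ is uniformly continuous, or that $g:[0,T]\to L^\infty(\Omega)$ has bounded variation. Then \eqref{P} has exactly one strong solution $u$.

Moreover, $z\le u\le y$ for all subsolutions $z$ and supersolutions $y$ with $z(0)\le u_0\le y(0)$. Every strong solution $v$ with the same $g$ and any initial value satisfies
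\begin{equation}\label{contr}
\|(v(t)-u(t))^\pm\|_\infty\le\|(v(0)-u_0)^\pm\|_\infty\quad\text{for all }t.
\end{equation}
\end{theorem}

\subsubsection{Preliminary results for the proof of Theorem \ref{uni}}

By (A4) and the subgradient inequality,
\begin{equation}\label{shift}
\xi\in\partial\varphi(u),\ \lambda\ge0\quad\Longrightarrow\quad\partial\varphi(u-\lambda)\preceq\xi .
\end{equation}
If $\xi_i\in\partial\varphi(v_i)$, it follows that $\la\xi_1-\xi_2,(v_1-v_2-\lambda)^+\ra\ge0$. Hence
\begin{equation}\label{ell}
\xi_1<\xi_2\text{ on }\{v_1>v_2+\lambda\}\quad\Longrightarrow\quad v_1\le v_2+\lambda .
\end{equation}
Theorem~\ref{ext} enters through the next lemma.

\begin{lemma}[Barriers]\label{bar}
Let $u$ be a strong solution, $\xi\in\partial\varphi(w)$, and let $\lambda:[0,T]\to[0,\infty)$ be Lipschitz. If $u_0\le w+\lambda(0)$ and $\alpha(\lambda')+\xi\ge g$ on $\{u>w+\lambda\}$, then $u\le w+\lambda$.
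\end{lemma}

\begin{proof}
The function $\tilde\alpha(s)=\min\{\alpha(s+b)-\alpha(b):|b|\le\|\lambda'\|_\infty\}$ is strictly increasing and satisfies (A1). Let $z=w\vee(u-\lambda)$. On $\{u>w+\lambda\}$ we have
\[
g-\alpha(u')\le\xi+\alpha(\lambda')-\alpha(z'+\lambda')\le\xi-\tilde\alpha(z'),
\]
and elsewhere $z'=0$. By \eqref{shift} and Lemma~\ref{kato}, $z$ is a subsolution of $\tilde\alpha(U')+\partial\varphi(U)\ni\xi$, with $z(0)=w$. By Theorem~\ref{ext} this equation has a solution $U\ge z$ with $U(0)=w$. The chain rule gives
\[
\int_0^t\la\tilde\alpha(U'),U'\ra+\big[\varphi(U(t))-\varphi(w)-\la\xi,U(t)-w\ra\big]=0 .
\]
Both terms are nonnegative. So $U'=0$, and $z\le w$.
\end{proof}

\subsubsection{Proof of Theorem \ref{uni}}

We compare an arbitrary strong solution $u$ with the implicit Euler scheme, in the spirit of B\'enilan's uniqueness proof for integral solutions \cite{Be}.

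Fix $\e>0$, $w\in\mathcal D$ with $\|u_0-w\|_\infty\le\e$, and a bounded $\xi^0\in\partial\varphi(w)$. Let $\tau=T/N$, $g_k=g(k\tau)$, and $v^0=w$. For $1\le k\le N$ define $v^k$, by minimization, through
\[
\alpha(q^k)+\xi^k=g_k,\qquad q^k=(v^k-v^{k-1})/\tau,\qquad\xi^k\in\partial\varphi(v^k).
\]
Choose $L$ with $|\alpha(\pm L)|\ge\|g\|_\infty+\|\xi^0\|_\infty$. If $v^{k-1}\le w+L(k-1)\tau$, then on $\{v^k>w+Lk\tau\}$ we have $q^k>L$, and so $\xi^k<\xi^0$. By \eqref{ell}, induction, and symmetry, $|v^k-w|\le Lk\tau$.

Next let $B_k=\|g_0-\xi^0\|_\infty+\sum_{j=1}^k\|g_j-g_{j-1}\|_\infty$. We claim that $|g_k-\xi^k|\le B_k$. If this holds for $k-1$, then on $\{q^k>\alpha^{-1}(B_k)\}$ we have
\[
\xi^k<g_k-B_k\le g_{k-1}-B_{k-1}\le\xi^{k-1}.
\]
By \eqref{ell} this set is null, and the claim follows by symmetry. Thus, if $g$ has bounded variation, the $q^k$ are bounded independently of $\tau$. Under either hypothesis of the theorem, the uniform continuity of $g$ therefore yields $K$, independent of $\tau$, such that
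\begin{equation}\label{K}
\alpha\big(q^k+\e+K(t-k\tau)^2\big)\ge\alpha(q^k)+\|g(t)-g_k\|_\infty,\qquad Lt\le\e+Kt^2
\end{equation}
for all $1\le k\le N$ and $t\in[0,T]$.

Set $\lambda_k(t)=(1+t)\big(2\e+K(t-k\tau)^2+K\tau t\big)$. A direct computation gives
\begin{equation}\label{lam}
\lambda_k'-\frac{\lambda_{k-1}-\lambda_k}{\tau}=2\e+K(t-k\tau)^2+K\tau t .
\end{equation}
We show by induction that $u\le v^k+\lambda_k$ in $Q$. Lemma~\ref{bar} gives $u\le w+\e+Lt\le v^0+\lambda_0$. For $k\ge1$ we have $u_0\le v^k+\e+Lk\tau\le v^k+\lambda_k(0)$. On $\{u>v^k+\lambda_k\}$ the induction hypothesis gives $q^k<(\lambda_{k-1}-\lambda_k)/\tau$. By \eqref{lam} and \eqref{K}, on this set
\[
\alpha(\lambda_k')\ge\alpha(q^k)+g-g_k=g-\xi^k .
\]
So Lemma~\ref{bar} applies and completes the induction. By symmetry, $|u-v^k|\le\lambda_k$.

Any two solutions therefore differ by at most $2\lambda_k(t)$ at time $t$. Choosing $|t-k\tau|\le\tau$ and letting $\tau\to0$, then $\e\to0$, proves uniqueness. The remaining claims follow from Theorem~\ref{ext}, since by \eqref{shift} $v-\lambda$ is a subsolution for every constant $\lambda\ge0$. \qed

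\section{Applications}\label{s3}

\subsection{Doubly-nonlinear parabolic equations}

Let $\Omega\subset\R^d$ be bounded and open, $1<m<\infty$, and $1<p<dm/(d-m)^+$. Problem \eqref{M} corresponds to $\alpha(s)=|s|^{p-2}s$, $F=0$, and $\varphi(u)=\frac1m\int_\Omega|\nabla u|^m$ on $D(\varphi)=W_0^{1,m}(\Omega)$. Conditions (A1)--(A4) hold. If $z\in W^{1,m}(\Omega)\cap V$, $z^+\in W^{1,m}_0(\Omega)$, and $-\Delta_mz\le h$ in distributions, then testing with $(z-v)^+$ gives $\partial\varphi(z)\preceq h$.

\begin{theorem}[Uniqueness for \eqref{M}]\label{mlap}
Let $g\in C([0,T];L^\infty(\Omega))$, of bounded variation in time if $p<2$, and let $u_0\in W^{1,m}_0(\Omega)$. Suppose that $m\ge d$, or that $u_0\in C(\overline\Omega)$ vanishes on $\partial\Omega$. Then \eqref{M} has exactly one strong solution. It lies above every subsolution with $z(0)\le u_0$ and below every supersolution with $y(0)\ge u_0$.
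\end{theorem}

\begin{proof}
We first show that every $f\in C_c^\infty(\Omega)$ is regular. Let $w\in W^{1,m}_0(\Omega)\cap L^\infty(\Omega)$ solve $w-\lambda\Delta_mw=f$, so that $w\in\mathcal D$. Given $\e>0$, there is $K$ such that
\[
b(x):=f(x_0)+\e+K|x-x_0|^{m'}\ge f(x)+\e/2\quad\text{for all }x,x_0\in\R^d.
\]
Since $\Delta_mb$ is a constant independent of $x_0$, for small $\lambda$ we have $b-\lambda\Delta_mb\ge f$, and hence $w\le b$. Varying $x_0$ and using symmetry, we get $|w-f|\le\e$. Thus uniform limits of test functions are regular, and Theorem~\ref{uni} covers continuous data. By Morrey's inequality it also covers $m>d$.

Now let $m=d\ge2$. If $w_i\in W^{1,d}_0(\Omega)$ and $-\Delta_dw_i=\xi_i\in V^*$, we claim that $w=w_1-w_2$ and $\xi=\xi_1-\xi_2$ satisfy
\begin{equation}\label{GN}
\|w\|_\infty^d\le C|\xi|_{V^*}|w|_V .
\end{equation}
Let $Y(k)=|(w-k)^+|_V$ for $k\geq 0$. Testing with $(w-k)^+$ gives $\|\nabla(w-k)^+\|_d^d\le C|\xi|_{V^*}Y(k)$. The Sobolev inequality gives $Y(k)\le C|\{w>k\}|^{1/p}\|\nabla(w-k)^+\|_d$. By Chebyshev's inequality,
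\[
Y(k)\le C|\xi|_{V^*}^{1/(d-1)}\Big(\frac{Y(h)}{k-h}\Big)^{d'}\quad\text{for }k>h\ge0 .
\]
Stampacchia's iteration lemma now yields \eqref{GN}.

Truncating $\xi_1$ and applying \eqref{GN} shows that every such $w_1$ is regular. So if $u,v$ solve \eqref{M} with the same data, $u(s)$ is regular for a.e. $s$, and \eqref{contr} applies on $(s,T)$. On the other hand, \eqref{GN} and the H\"older and Hardy inequalities give
\[
\int_0^T\|u(s)-v(s)\|_\infty^d\frac{ds}s\le C\|\alpha(u')-\alpha(v')\|_{L^{p'}(Q)}\|u'-v'\|_{L^p(Q)}<\infty .
\]
Hence $\|u(s)-v(s)\|_\infty\to0$ along a sequence of such times $s\to0$, and $u=v$. The comparison statement follows from Theorem~\ref{ext}.
\end{proof}

In particular, the viscosity solution constructed in \cite[Thm.~1.2]{HL}, which is also a weak solution, is the only weak solution.

\subsection{Reaction terms, nonlocal equations, and systems}

Theorem~\ref{ext} applies to the Robin problem of \cite[Sec.~3.1]{Me}, with $\varphi$ the convex part of the energy and $F(u)=D(x)|u|^{q-2}u$. It also applies to systems with reaction terms $f_i(u_1,\dots,u_N)$ that are continuous, have growth $p-1$, and are nondecreasing in $u_j$ for $j\ne i$. For this one works on $\Omega\times\{1,\dots,N\}$.

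The Gagliardo energy $\iint|u(x)-u(y)|^m|x-y|^{-d-sm}$, with $u=0$ outside $\Omega$, satisfies (A2) and (A4) for $p<dm/(d-sm)^+$. For $m\ge2$ we have $C_c^\infty(\Omega)\subset\mathcal D$. So Theorem~\ref{uni} applies to $|u_t|^{p-2}u_t+(-\Delta_m)^su=g$ with continuous initial data vanishing on $\partial\Omega$. The equation of \cite[Sec.~3.2]{Me} has $p=m=2$.

\section{Counterexamples}\label{s4}

We keep the setting of Section 3.1. By Theorem~\ref{ext}, uniqueness fails as soon as some subsolution starts below a solution and later exceeds it.

\subsection{Bounded forcing terms}

\begin{theorem}[Sharp criterion]\label{force}
Strong solutions of \eqref{M} are unique for all $u_0\in W^{1,m}_0(\Omega)$ and $g\in L^{p'}(Q)$ if and only if $p=2$ or $m=2$. If $p\ne2\ne m$, uniqueness fails for $u_0=0$ and some $g\in L^\infty(Q)$.
\end{theorem}

The difference of two solutions satisfies a linear equation $aw_t=\operatorname{div}(A\nabla w)$. We let $a$ and $A$ oscillate so as to produce a strong drift. Chen and Safonov \cite{CS} used homogenization to disprove H\"older and Harnack estimates for such linear equations. Here both coefficients must come from a single function.

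\begin{proof}
If $p=2$ or $m=2$, test the difference of the equations for $u$ and $v$ with $u-v$ or $u'-v'$, respectively, as in \cite{CV}.

Let $p\ne2\ne m$, and put $s=|x|^{m'}$ and $\delta=d/m'$. For $U=U(s,t)$ with $U_s\ge0$ one has $\Delta_mU=(m')^m(s\partial_s+\delta)(U_s^{m-1})$. After rescaling time, we may therefore replace the operator in \eqref{M} by
\[
\mathcal P[U]=\frac{|U_t|^{p-2}U_t}{p-1}-\frac{\e}{m-1}(s\partial_s+\delta)(U_s^{m-1}),
\]
with $\e>0$ at our disposal. By translation and scaling we may assume that $\Omega\supset\{s\le3\}$.

Consider $v=t+s+\omega(s,t)$, where $\omega$ is periodic in $t$ and $v_t,v_s>0$. Write $\la\cdot\ra$ for the time average, and set
\[
\gamma=v_t^{2-p},\quad A=v_s^{m-2},\quad Lw=\gamma\,(s\partial_s+\delta)(Aw_s),\quad\beta(s)=\frac{\la\gamma A_s\ra}{\la\gamma A\ra}.
\]
The linearization of $\mathcal P$ at $v$ is $\gamma^{-1}(w_t-\e Lw)$.

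\emph{Step 1: one oscillating layer.} Take $\omega=\rho f(s)h(t/\rho)$ with a small $f\in C_c^\infty(0,1)$ and $h(t)=\cos t+\cos2t$. As $\rho\to0$,
\[
\beta=(m-2)\rho f''G(f)+O(\rho^2),\qquad G(a)=\frac{\la(1+ah')^{2-p}h\ra}{\la(1+ah')^{2-p}\ra}.
\]
Since $\la h\ra=\la hh'\ra=0$ and $\la h(h')^2\ra=3/4$, we have $G'(a)=\frac34(p-1)(p-2)a+O(a^2)$. Choose $f\not\equiv0$ small, with the sign of $(m-2)(p-2)$. Then, for small $\rho$,
\[
\int\beta\,ds=-(m-2)\rho\int G'(f)(f')^2\,ds+O(\rho^2)<0 .
\]
This integral is invariant under translations in $s$ and under $\omega\mapsto N^{-1}\omega(Ns,Nt)$. Placing $N$ rescaled copies side by side, we obtain a smooth $\omega_0$, supported in $1<s<2$, with $\int\beta\,ds=-(\delta+\lambda)\log2$ for some $\lambda>0$.

\emph{Step 2: a strict subsolution.} From now on
\[
\omega=\sum_{j\ge1}2^{-j}\omega_0(2^js,2^jt),\qquad 0<s\le1 .
\]
The terms have disjoint supports, and $\gamma,A$ are invariant under $(s,t)\mapsto(s/2,t/2)$. The function $b(s)=s^{-\delta-\lambda}\exp\int_s^1\beta$ satisfies $b(s/2)=b(s)$, so $c\le b\le C$. For $w_0=-\int_0^sb$ we compute
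\[
\la Lw_0\ra=-b\la\gamma A\ra\big(s\beta+sb'/b+\delta\big)=\lambda b\la\gamma A\ra\ge2\theta
\]
with a constant $\theta>0$.

The corrector $w_1=\int_0^t(Lw_0-\la Lw_0\ra)\,dt$ is smooth for $s>0$, periodic in $t$, and satisfies $w_1(s/2,t/2)=w_1(s,t)/2$. Hence $w_1/s$, $\partial_tw_1$, $\partial_sw_1$, and $s\partial_s^2w_1$ are bounded. For small $\e$, the function $w=w_0+\e(\theta t+w_1)$ therefore satisfies
\begin{gather*}
w_t-\e Lw=\e(\theta-\la Lw_0\ra)-\e^2Lw_1\le-\e\theta/2,\\
\e\theta t-Cs\le w\le\e\theta t-cs .
\end{gather*}
The quantities $v_t,v_s,sv_{ss},w_t,w_s,sw_{ss}$ are bounded, and $v_t,v_s\ge c$. By Taylor's formula, $\mathcal P[v]$ is bounded and $\mathcal P[v+\eta w]\le\mathcal P[v]$ in $\{0<s<1\}$ for small $\eta>0$. Both fluxes are $O(|x|)$, so these statements hold in distributions across $x=0$.

\emph{Step 3: the data.} Choose $U(s)$, vanishing for $s\ge3$, such that $U'$ is smooth and positive on $[0,3)$, $U'=1$ on $[0,2]$, and $(U')^{m-1}=3-s$ just below $3$. Let $\chi$ be smooth, with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. With $t_0$ small, redefine
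\[
v=U(s)+\chi(s)t+\omega\ \ (0\le t\le t_0),\qquad v=(1+t/t_1)\,v(\cdot,0)\ \ (-t_1\le t\le0),
\]
where $t_1$ is chosen so that the time interval has the required length. For $s\le1$ and $t\ge0$ this changes $v$ by a constant. Now $g:=\mathcal P[v]$ is bounded, and $v$ is a strong solution with zero initial value.

Put $z=v$ for $t\le0$ and $z=v+\eta w^+$ for $t\ge0$. Here $w^+$ vanishes at $t=0$ and is supported in $s\le1/2$. By (P1) in the Appendix, $z$ is a subsolution. Since $z>v$ near $x=0$ for $t>0$, Theorem~\ref{ext} gives $u_{\max}\ne v$.
\end{proof}

\subsection{Unbounded initial data}

Let $(r,\theta)$ be polar coordinates in $\R^2$, and let $\mathcal T(s)=\operatorname{sign}(s)(|s|-1)^+$.

\begin{theorem}[Nonuniqueness without forcing]\label{plane}
Let $d=2$, $1<m=p<2$, $g=0$, $\overline{B_1}\subset\Omega$, and $0<\kappa<2/p-1$. For every sufficiently large integer $k$, problem \eqref{M} with
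\[
u_0=\mathcal T(r^{-\kappa}\cos k\theta)\in W_0^{1,p}(\Omega)
\]
has more than one strong solution.
\end{theorem}

By scaling, every planar $\Omega$ carries such an example. On a disc centered at the origin, $u_0$ is odd under a reflection, and by Corollary~\ref{cor} neither extremal solution is. So the invariance in \cite[Thm.~2]{Me} need not hold for all solutions, even for a strictly convex energy.

The proof exhibits an unstable self-similar solution, a mechanism proposed for the Navier--Stokes equations in \cite{JS}.

\begin{proof}
Let $q[W]=\kappa W+y\cdot\nabla W$ and $\ell=(p't)^{1/p'}$. The function $\ell^{-\kappa}W(x/\ell)$ solves the equation if
\begin{equation}\label{prof}
\Delta_pW+\alpha(q[W])=0,
\end{equation}
and it is a subsolution if the left-hand side is nonnegative. Let $S=\{|\theta|<\pi/2k\}$ and $S_R=S\cap B_R$. Functions vanishing on the sides of $S$ are extended by repeated odd reflection. With $P$ and $\mu$ as in (P5), we take $k\ge2$ so large that
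\[
\nu:=(2-p)(\mu-1)/2>p .
\]

\emph{Step 1: a self-similar solution.} Put $f=\cos k\theta$, $W_\infty=r^{-\kappa}f$, and $N^2=\kappa^2f^2+(f')^2$. Then $q[W_\infty]=0$, and in $S$
\[
\frac{-\Delta_pW_\infty}{r^{-\kappa(p-1)-p}N^{p-2}f}=k^2-(2-p)(k^2-\kappa^2)\frac{(f')^2}{N^2}+\kappa\big(1-(\kappa+1)(p-1)\big)>0 .
\]
Since $W_\infty\in W^{1,p}(S_R)$, (P4) gives a solution $0\le W_R\le W_\infty$ of $-\Delta_pW_R=\alpha(q^+)$ in $S_R$, where $q=q[W_R]$, with $W_R=W_\infty$ on $\partial S_R$. After reflection, $W_R\in C^1(\overline{B_R})$ by (P2); the origin is removable because $p<2$.

We have $q=0$ on the sides of $S_R$. On the arc, $\partial_rW_R\ge\partial_rW_\infty$, so $q\ge0$ there. On $\{q<0\}$ the function $W_R$ is $p$-harmonic with nonzero gradient, and $q$ solves the linearized equation. By the strong maximum principle, $q\ge0$ in $S_R$. Thus $W_R$ solves \eqref{prof}.

Extend $W_R$ by $W_\infty$ for $r>R$. The kink is concave, so $-\Delta_pW_R\ge\alpha(q)\ge0$ in $S$. Testing with $(W_\infty-W_R)\chi^p$, where $\chi$ is a cutoff for $B_\rho$, gives
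\begin{equation}\label{en}
\int_{B_\rho}|\nabla W_R|^p\le C\rho^{2-p-p\kappa}\quad\text{for all }\rho>0 .
\end{equation}
Fix $\theta_0<\pi/2k$, and let $[\cdot]$ denote the mean over $\{\rho<r<2\rho,\ |\theta|<\theta_0\}$. From \eqref{en} we get $[q^p]\le C\rho^{-\kappa p}$. Testing with a bump function gives $[q^{p-1}]\le C\rho^{-p-\kappa(p-1)}$. By H\"older's inequality,
\[
[q]\le[q^{p-1}]^{p-1}[q^p]^{2-p}\le C\rho^{-\kappa-p(p-1)} .
\]
Since $\partial_r(r^\kappa W_R)=r^{\kappa-1}q$, summing over dyadic annuli yields, uniformly in $R$,
\[
\int_{-\theta_0}^{\theta_0}(f-r^\kappa W_R)\,d\theta\le Cr^{-p(p-1)} .
\]
By (P2), a subsequence of $W_R$ converges in $C^1_{\rm loc}(\R^2)$, as $R\to\infty$, to a solution $W$ of \eqref{prof}. It satisfies \eqref{en} and $|W|\le r^{-\kappa}$. In $S$ we have $W\geq0$, $q[W]\ge0$, and $r^\kappa W\uparrow f$ as $r\to\infty$, for a.e. $\theta$. From now on $q=q[W]$.

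\emph{Step 2: behavior at the origin.} As $W$ is $p$-superharmonic in $S$, (P3) and the comparison principle give $W\ge cP$ in $S_1$.

For an upper bound let $\bar P=P-P^{1+\sigma}$ with $0<\sigma<\min\{1,p/\mu\}$. In $S_{2r_0}$, with $r_0$ small,
\[
-\Delta_p\bar P\ge cP^{\sigma-1}|\nabla P|^p\ge cr^{\mu(p-1)+\mu\sigma-p}>(\kappa\bar P+r|\nabla\bar P|)^{p-1}.
\]
For small $\e>0$, the function $\bar P_\e=\bar P(\cdot+\e e_1)$ is positive on $\overline{S_{r_0}}$. It satisfies the same strict inequality there, since $|y|\le|y+\e e_1|$. Suppose that $W/\bar P_\e$ had an interior maximum $\Lambda>0$. At that point $\nabla W=\Lambda\nabla\bar P_\e\ne0$, so $W$ is $C^2$ nearby, and
\[
\alpha(q)=-\Delta_pW\ge-\Lambda^{p-1}\Delta_p\bar P_\e>\alpha(q),
\]
which is absurd. The quotient vanishes on the sides. On the arc it is bounded uniformly in $\e$, because $W$ is Lipschitz. Hence $W\le CP$ in $S_{r_0}$.

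The rescalings $W^\rho=\rho^{-\mu}W(\rho\,\cdot)$ solve $\Delta_pW^\rho+\rho^p\alpha(q[W^\rho])=0$. By (P2) and (P5), every sequence $\rho\to0$ has a subsequence along which $W^\rho\to\lambda P$ in $C^2_{\rm loc}(\R^2\setminus\{0\})$, with $c\le\lambda\le C$. Both $q$ and $P$ vanish on the rays $\{f=0\}$. Therefore, for small $r$,
\begin{equation}\label{asy}
cr^{\mu-1}\le|\nabla W|\le Cr^{\mu-1},\qquad cr^\mu|f|\le|q|\le Cr^\mu|f| .
\end{equation}

\emph{Step 3: instability.} The linearization of $\Delta_p$ at a function $U$ is $\mathcal L_U=\operatorname{div}(|\nabla U|^{p-2}\mathcal A\nabla\,\cdot\,)$, where $\mathcal A=I+(p-2)n\otimes n$ and $n=\nabla U/|\nabla U|$.

For $U=P$ write locally $\nabla P=e^G(\cos\omega,\sin\omega)$. Symmetry of the Hessian gives $\partial_{n^\perp}G=\partial_n\omega$, and the equation gives $(p-1)\partial_nG=-\partial_{n^\perp}\omega$. So $\mathcal A\nabla G=\nabla^\perp\omega$ is divergence free, a known planar identity (cf.~\cite{Al}). With $a=(2-p)/2$ and $y\cdot\nabla G=\mu-1$, it follows that
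\[
-\mathcal L_P|\nabla P|^a=a^2|\nabla P|^{-a}\mathcal A\nabla G\cdot\nabla G\ge c\,r^{\nu-p+\mu(p-2)} .
\]
Moreover, $\mathcal L_P(r^\nu|f|^p)\ge r^{\nu-p+\mu(p-2)}(c|f|^{p-2}-C)$. For a small $\e>0$ define
\[
\Sigma=|\nabla P|^a-\e r^\nu|f|^p,\qquad M=(r^\mu|f|)^{p-2}.
\]
Then $\Sigma$ is homogeneous of degree $\nu$, comparable to $r^\nu$, and of class $C^1\cap W^{2,1}_{\rm loc}$. Also $|D^2\Sigma|\le Cr^{\nu-2}|f|^{p-2}$ and $-\mathcal L_P\Sigma\ge cr^{\nu-p}M$. By the $C^2$ convergence in Step 2,
\begin{equation}\label{sig}
-\mathcal L_W\Sigma\ge c\,r^{\nu-p}M\quad\text{for small }r .
\end{equation}

We shall choose $s_1$, then $s_2$, then $\eta$ small. Let $H$ be smooth and concave, constant on $[0,s_2/2]$, equal to $s_1-s$ for $s\ge s_2$, and such that $|H''|\le C/s_2$. Put $\zeta=H(\Sigma)$, so that $q[\zeta]=\kappa H+\nu\Sigma H'$. We claim that
\[
E:=\Delta_p(W+\eta\zeta)+\alpha(q+\eta q[\zeta])\ge0\quad\text{in }\{\Sigma<2s_1\}.
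\]
Where $\Sigma\le s_2/2$ this is clear, since $\zeta$ is a positive constant there. On the compact annulus $\{s_2/2\le\Sigma\le2s_1\}$, Taylor's formula, \eqref{asy}, and \eqref{sig} give, almost everywhere,
\begin{align*}
E\ge{}&c\eta|H'|r^{\nu-p}M-C\eta|H''|r^{2\nu-p+\mu(p-2)}-C'\eta^2(1+|H'|M)\\
&+\alpha(q+\eta q[\zeta])-\alpha(q).
\end{align*}
Only $C'$ depends on $s_1$ and $s_2$. We distinguish two regions.

Where $\Sigma\ge s_2$, we have $H'=-1$, $H''=0$, and $q[\zeta]\ge-Cr^\nu$. Since $p<2$, one has $|\alpha(q+b)-\alpha(q)|\le C|q|^{p-2}|b|$ for all $b$. So the second line is at least $-C\eta r^\nu M$. For small $s_1$ this is absorbed by half of the first term.

Where $\Sigma\le s_2$, we have $q[\zeta]\ge\kappa s_1/2$ if $s_2$ is small. For small $\eta$ the second line is then at least $c\eta s_1r^{\mu(p-2)}$. The term with $H''$ is at least $-C\eta r^{\nu-p}r^{\mu(p-2)}$. Since $\nu>p$, it is absorbed by half of the second line if $s_2$ is small.

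In both regions the term of order $\eta^2$ is absorbed last, and the claim follows. By (P1), $Z=W+\eta\zeta^+$ satisfies $\Delta_pZ+\alpha(q[Z])\ge0$ in $\R^2$. The difference $Z-W$ has compact support and is a positive constant near the origin.

\emph{Step 4: conclusion.} Let $v=\ell^{-\kappa}W(x/\ell)$ and $z=\ell^{-\kappa}Z(x/\ell)$. For small $t$ we have $z=v$ and $|v|\le1$ outside $B_1$. Let $t_n\downarrow0$. By Step 1, \eqref{en}, and $\kappa<2/p-1$, both $\mathcal T(z(t_n))$ and $\mathcal T(v(t_n))$ are bounded in $W^{1,p}_0(\Omega)$ and converge to $u_0$ in $V$.

On a short time interval independent of $n$, the function $z(\cdot+t_n)-1$ is a subsolution starting below $\mathcal T(z(t_n))$. Likewise, $v(\cdot+t_n)+1$ is a supersolution starting above $\mathcal T(v(t_n))$. Apply Theorem~\ref{ext}, continue the resulting solutions in time, and pass to the limit by (P6). We obtain solutions $u$ and $\tilde u$, both starting from $u_0$, such that $u\ge z-1$ and $\tilde u\le v+1$ for small $t$. Then
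\[
u-\tilde u\ge\eta\,\ell^{-\kappa}\zeta^+(x/\ell)-2,
\]
and the right-hand side is positive near the origin for small $t>0$.
\end{proof}

\section{Appendix, facts on the $p$-Laplacian}

The following known results, valid for $1<p<\infty$, were used in Section~\ref{s4}.

\begin{description}
\item[(P1)] If $z_i\in W^{1,p}_{\rm loc}$ and $-\Delta_pz_i\le h_i\in L^\infty_{\rm loc}$, then $-\Delta_p(z_1\vee z_2)\le h_11_{\{z_1\ge z_2\}}+h_21_{\{z_1<z_2\}}$. This is the classical local form of Kato's inequality.

\item[(P2)] Let $W\in W^{1,p}$ satisfy $|\Delta_pW|\le C(|W|+|\nabla W|)^{p-1}$ in a disc. Then $W\in C^{1,\gamma}_{\rm loc}$, with estimates in terms of its $L^p$ norm. For smooth Dirichlet data, $W$ is $C^{1,\gamma}$ up to the boundary \cite{Se,To,Li}. Where $\nabla W\ne0$ and $\Delta_pW$ is H\"older continuous, the Schauder estimates apply.

\item[(P3)] A nontrivial nonnegative $C^1$ function on a domain, with $\Delta_pW\le0$ and $\Delta_pW$ locally bounded, is positive. Its normal derivative is nonzero at smooth boundary points where it vanishes and is $C^1$ \cite{Va}.

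\item[(P4)] On a bounded Lipschitz domain, let $\underline W\le\overline W$ in $W^{1,p}$ be a weak sub- and supersolution of $-\Delta_pW=b(y,W,\nabla W)$. Suppose that $b$ is a Carath\'eodory function with $|b(y,s,\xi)|\le b_0(y)+C|\xi|^{p-1}$ for $\underline W\le s\le\overline W$, where $b_0\in L^{p'}$. Then, for Dirichlet data between their traces, there is a weak solution between them \cite{DH}.

\item[(P5)] The sector $\{|\theta|<\pi/2k\}$ carries a positive $p$-harmonic function $P=r^\mu\Theta(\theta)$ vanishing on its boundary, and $\mu\to\infty$ as $k\to\infty$. Its odd extension is smooth away from the origin, with $|P|$ comparable to $r^\mu|\cos k\theta|$ and $|\nabla P|$ comparable to $r^{\mu-1}$. Every positive $p$-harmonic function in the sector that vanishes continuously on the boundary is a multiple of $P$. See \cite{Ar} and \cite[Lemma 3.1, Thm.~7.1]{LS}.

\item[(P6)] Let $m=p$ and $g=0$. A sequence of strong solutions of \eqref{M} whose initial values are bounded in $W^{1,p}_0(\Omega)$ has a subsequence converging in $C([0,T];L^p(\Omega))$ to a strong solution \cite[Sec.~2]{HL}.
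\end{description}

\end{document}
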